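# A short proof of the Honda–Nakata theorem on the Einstein–Weyl spaces of Segre quartic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honda and Nakata showed that a family of real Segre quartic surfaces yields real-analytic, spacelike Zoll Einstein–Weyl structures on $\mathbb S^2\times(0,1)$ whose connected automorphism group is a circle. We give a short, elementary proof by reading off the metric and the Weyl connection from the pencil of quadrics. The resulting formulas also give the full automorphism group, the moduli and the de Sitter limit. They show in addition that these spaces satisfy the hypotheses of the LeBrun–Mason correspondence, which had been left open.

## 1. Introduction

### Definitions and statement

A metric $g$ with Levi-Civita connection $\nabla$ and a 1-form $\omega$ define a Weyl structure $([g],D)$, where
$$
D_YZ=\nabla_YZ+\omega(Y)Z+\omega(Z)Y-g(Y,Z)\,\omega^\sharp,\qquad Dg=-2\omega\otimes g .
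$$
The pair $(e^{2\phi}g,\ \omega-d\phi)$ defines the same structure, so $F=d\omega$ is an invariant. It vanishes for de Sitter space. The structure is *Einstein–Weyl* if the symmetrised Ricci tensor of $D$ is proportional to $g$. As in [HN22], a Lorentzian structure is *spacelike Zoll* if every maximal spacelike geodesic is a simple closed curve and none is multiply covered by nearby geodesics.

For $0<\kappa<1$, let $S\subset\mathbb{CP}^4$ be the Segre quartic
$$
X_0X_1-\kappa X_2^2+X_3^2=X_2^2-X_3^2-X_4^2=0,
$$
with the real structure $X\mapsto(\bar X_1,\bar X_0,\bar X_2,\bar X_3,\bar X_4)$. A *minitwistor line* is an irreducible rational hyperplane section that lies in the smooth locus of $S$ and whose only singularity is one ordinary node.

The minitwistor lines form a complex Einstein–Weyl 3-fold ([Hi82]; [HN11, Proposition 2.2 and Theorem 2.10]). Its structure is defined so that the following holds.

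**(T)** If $x$ is a smooth point of a minitwistor line $C$, then the minitwistor lines near $C$ that pass through $x$ form a totally geodesic null surface.

The real Einstein–Weyl space associated to $S$ is the real locus $\mathcal M\subset(\mathbb{RP}^4)^*$ of this 3-fold.

**Theorem 1.** *There is a real-analytic submanifold $W\cong\mathbb S^2\times(0,1)$ of $(\mathbb{RP}^4)^*$ with the following properties. Here $W_0$ denotes the complement in $W$ of the two axes $\{\text{pole}\}\times(0,1)$.*

*(a) $W_0$ is a connected component of $\mathcal M$. Its Einstein–Weyl structure extends to a real-analytic Lorentzian Einstein–Weyl structure on $W$.*

*(b) $W$ is spacelike Zoll.*

*(c) $W$ is not even locally isomorphic to de Sitter space. Its automorphism group is $O(2)\times\mathbb Z/2$, whose identity component is a circle.*

*(d) Different values of $\kappa$ give non-isomorphic structures, and these converge to the de Sitter structure as $\kappa\to0$.*

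Parts (a)–(c) contain the main theorem of Honda and Nakata [HN22, Theorem 1.1], whose "component" is likewise $W_0$ completed by the two axes. Part (d) is their Theorem 1.2.

### Previous work

Spacelike Zoll deformations of de Sitter space were constructed from holomorphic disks by Nakata [Na09] and by LeBrun and Mason [LM09]. Honda [Ho22] identified Segre quartics as minitwistor spaces.

The only proof of the Honda–Nakata theorem that I know is the original one, which does not write down $g$ or $\omega$. It has four main steps:

1. a case analysis of the real tangent hyperplane sections (§3 of [HN22]);
2. a non-algebraic modification of open subsets of $S$, used to cross the axes (§§4.1–4.2);
3. equisingular deformation theory, used for the Zoll property (§4.3);
4. an inverse twistor correspondence, used for automorphisms and moduli (§§5.1–5.3).

Honda [Ho25] extended this approach to minitwistor spaces of higher genus.

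### What is new

We compute the structure. Let $z\in[-1,1]$ be the height function on the unit sphere, let $t\in(0,1)$, and put $\Delta=1-\kappa+\kappa(1-t)(1-z^2)$. Then
$$
\begin{aligned}
g&=g_{\mathbb S^2}-\frac{\kappa t\,dz^2}{1-\kappa z^2}-\frac{\Delta\,dt^2}{t(1-t)(1-\kappa t)},\\[2pt]
\omega&=-\frac12\,d\log\bigl(t(1-t)(1-\kappa t)\Delta\bigr)-\frac{3\kappa(1-z^2)}{2\Delta}\,dt .
\end{aligned}\tag{1}
$$
Both tensors are visibly analytic on the axes, so there is no extension problem. The Zoll property reduces to the equality case of the Cauchy–Schwarz inequality, and the automorphisms and moduli are read off from $d\omega$.

The proof uses linear algebra and basic differential geometry, and no result of [HN22]. Twistor theory enters only through (T), to identify (1) with the structure named in the theorem. Sections 2–4 apply without change to a two-parameter family of surfaces that includes smooth quartic del Pezzo surfaces.

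Section 7 is not needed for Theorem 1. It shows that $W$ satisfies the LeBrun–Mason conditions, a question left open in [HN22] and [Ho25]. It also recovers [HN22, Theorem 1.3].

Three ingredients come from earlier work. The criterion for the Einstein–Weyl equation in terms of totally geodesic null surfaces is Cartan's [Ca43]. The description of geodesics as families of curves through two points is Hitchin's [Hi82], and [HN22] also obtains closedness by showing that these families are smooth and compact. Our parameter $t$ is $\mu/\kappa$ in the notation of [HN22, §5.4].

## 2. The metric

Put $X_0=y_1+iy_2$, $X_1=y_1-iy_2$, $X_3=y_3$, $r=\sqrt\kappa X_2$ and $s=\sqrt\kappa X_4$. The real structure becomes complex conjugation of $(y,r,s)$, and $S=\{Q_0=Q_1=0\}$ with
$$
Q_0=y\cdot y-r^2,\qquad Q_1=B(y,y)-s^2,\qquad B(y,y)=\sum_{i=1}^3 b_iy_i^2 .
$$
Here $(b_1,b_2,b_3)=(1,1,1-\kappa)$, but until the end of Section 4 we use only that all $b_i>0$.

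We use the same letter for a quadratic form, its bilinear form and its matrix. Write $|y|_B=\sqrt{B(y,y)}$ and
$$
Q_t=(1-t)Q_0+tQ_1,\qquad \dot Q=Q_1-Q_0 .
$$
A dot always means $\partial/\partial t$. The form $Q_t$ is nondegenerate for $0<t<1$.

The real points of $S$ form two spheres $S^+$ and $S^-$, parametrised by
$$
P(p)=(p,1,|p|_B),\qquad P^-(q)=(q,1,-|q|_B),\qquad p,q\in\mathbb S^2\subset\mathbb R^3 .
$$
At these points $r,s\neq0$, so $dQ_0$ and $dQ_1$ are independent and $S$ is smooth.

Let $W=\mathbb S^2\times(0,1)$ and $\overline W=\mathbb S^2\times[0,1]$. To $(p,t)\in\overline W$ we attach the hyperplane
$$
H(p,t)=\{x\in\mathbb R^5: Q_t(P(p),x)=0\},
$$
which is tangent to $S$ at $[P(p)]$. By Cauchy–Schwarz,
$$
Q_t\bigl(P(p),P(q)\bigr)=(1-t)(p\cdot q-1)+t\bigl(B(p,q)-|p|_B|q|_B\bigr)<0\quad\text{for }q\ne p. \tag{2}
$$
So $H(p,t)$ meets $S^+$ only at $[P(p)]$. The hyperplane therefore determines $p$, and then $t$. Thus $H:\overline W\to(\mathbb{RP}^4)^*$ is injective.

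Differentiating the identity $Q_t(P,P)=0$ in $p$ and $t$ gives
$$
Q_t(P,dP)=0,\qquad \dot Q(P,P)=0,\qquad \dot Q(P,dP)=0. \tag{3}
$$
For $(p,t)\in W$ define
$$
\gamma=\gamma_t=Q_t(dP,dP),\qquad n=Q_t^{-1}\dot QP,\qquad L=-Q_t(n,n)=-\dot Q(P,n).
$$
Then $\gamma_t=(1-t)\gamma_0+t\gamma_1$. Here $\gamma_0$ is the round metric, and
$$
\gamma_1=B(dp,dp)-B(p,dp)^2/|p|_B^2
$$
is positive definite by Cauchy–Schwarz. Using $\sum p_i^2=1$, we also find
$$
L=\frac1{1-t}+\frac{|p|_B^2}{t}-\sum_i\frac{(b_i-1)^2p_i^2}{1-t+tb_i}
=\frac1{t(1-t)}\sum_i\frac{b_ip_i^2}{1-t+tb_i}>0. \tag{4}
$$
Hence
$$
g=\gamma-L\,dt^2,\qquad
\omega=-\frac{dL}{2L}+\Bigl(\frac{\dot L}{L}+\frac12\operatorname{tr}_\gamma\dot\gamma\Bigr)dt \tag{5}
$$
define a real-analytic Lorentzian Weyl structure on all of $W$. The proof of Lemma 3 will explain the choice of $\omega$.

Write tangent vectors to $W$ as $v=\xi+a\,\partial_t$ with $\xi\in T_p\mathbb S^2$, and put
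$$
Jv=dP(\xi)+a\,n\in\mathbb R^5 .
$$
By (3), $Jv\in H(p,t)$ and $Q_t(Jv,Jv)=g(v,v)$. Since $g$ is nondegenerate, while $P$ is $Q_t$-orthogonal to all of $H(p,t)$, we get
$$
H(p,t)=J(T_{(p,t)}W)\oplus\mathbb RP. \tag{6}
$$
The derivative of the covector $Q_t(P,\cdot)$ along $v$ is $Q_t(Jv,\cdot)$. By (6), $H$ is therefore an immersion on $W$. As it is injective on the compact set $\overline W$, it embeds $W$ in $(\mathbb{RP}^4)^*$. We identify $W$ with its image.

We now write the equations of $S\cap H(p,t)$ in the coordinates (6). Differentiating $L=-P^{\mathsf T}\dot QQ_t^{-1}\dot QP$ gives
$$
\xi(L)=-2\dot Q(dP(\xi),n),\qquad \dot L=\dot Q(n,n).
$$
For $x=J(\xi+a\partial_t)+cP$, real or complex, the equations $Q_t(x,x)=0$ and $\dot Q(x,x)=0$ therefore read
$$
\gamma(\xi,\xi)=La^2,\qquad 2Lac=\dot\gamma(\xi,\xi)-a\,\xi(L)+a^2\dot L. \tag{7}
$$

For $q\in\mathbb S^2$ define a function on $\overline W$ by
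$$
f_q(p,t)=Q_t\bigl(P(p),P^-(q)\bigr)=(1-t)(p\cdot q-1)+t\bigl(B(p,q)+|p|_B|q|_B\bigr). \tag{8}
$$
Its zero set $\Sigma_q$ in $W$ consists of the hyperplanes through $[P^-(q)]$.

**Lemma 2.** *Let $w\in W$. The map $q\mapsto\mathbb R\operatorname{grad}f_q(w)$ is a bijection from $\{q: w\in\Sigma_q\}$ onto the set of null lines in $T_wW$. The point $q$ depends continuously on $w$ and the null line. In particular, each $\Sigma_q$ is a smooth null surface, and each null plane is tangent to exactly one $\Sigma_q$.*

*Proof.* Let $w=(p,t)\in\Sigma_q$, and write $P^-(q)=Jv+cP$. Then $v\ne0$, and $v$ is null by (7). For every $Y\in T_wW$,
$$
df_q(Y)=Q_t(JY,Jv+cP)=g(Y,v),
$$
so $v=\operatorname{grad}f_q$.

Conversely, a nonzero real null vector $v$ has $a\neq0$. So (7) has exactly one solution $c$, which depends continuously on $(w,v)$. The point $[Jv+cP]$ is a real point of $S\cap H(p,t)$ other than $[P]$, and it lies on $S^-$ by (2). ∎

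## 3. The Einstein–Weyl equation

**Lemma 3.** *Every $\Sigma_q$ is totally geodesic for $D$. No other Weyl connection of $[g]$ has this property on any open set.*

*Proof.* Fix $w=(p,t)\in\Sigma_q$. Multiply $P^-(q)$ and $f_q$ by the same constant to obtain $x$ and $f$ such that, at $w$,
$$
v=\operatorname{grad}f=\xi+\partial_t,\qquad x=dP(\xi)+n+cP .
$$
Choose $u\in T_p\mathbb S^2$ so that $u$ and $\xi/\sqrt L$ are $\gamma$-orthonormal. Then $T_w\Sigma_q=v^\perp$ is spanned by $v$ and $u$. We must show that $Ddf$ vanishes on this plane, where
$$
Ddf=\nabla df+\omega(v)\,g .
$$
For $Y$ tangent to $\Sigma_q$ we have $g(Y,v)=0$ and $\nabla df(Y,v)=\frac12Y\bigl(g(\operatorname{grad}f,\operatorname{grad}f)\bigr)=0$. So the only condition is
$$
\omega(v)=-\nabla df(u,u). \tag{9}
$$
Null vectors span $T_wW$, so this proves uniqueness.

To check (9), keep $t$ fixed and follow the $\gamma_t$-geodesic in $\mathbb S^2$ with initial velocity $u$. Denote derivatives along it by primes. Its $g$-acceleration $\nabla_uu$ is normal to the slice, so
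$$
df(\nabla_uu)=g(\nabla_uu,\partial_t)=-\tfrac12\dot\gamma(u,u).
$$
Since $P$ is an isometric immersion of $(\mathbb S^2,\gamma_t)$ into $(\mathbb R^5,Q_t)$, we have $Q_t(P'',dP(\xi))=0$. Differentiating (3) gives
$$
Q_t(P'',P)=-1,\qquad Q_t(P'',n)=\dot Q(P'',P)=-\dot\gamma(u,u).
$$
Thus $f''=Q_t(P'',x)=-c-\dot\gamma(u,u)$. Substituting $c$ from (7), with $a=1$, we obtain
$$
-\nabla df(u,u)=df(\nabla_uu)-f''=c+\tfrac12\dot\gamma(u,u)
=\tfrac12\operatorname{tr}_\gamma\dot\gamma+\frac{\dot L-\xi(L)}{2L}=\omega(v).\qquad∎
$$

**Corollary 4.** *The structure (5) is Einstein–Weyl.*

*Proof.* This is Cartan's criterion; we include the argument. Complete a nonzero null vector $v$ to a basis $v,u,v^*$ whose only nonzero products are $g(v,v^*)=g(u,u)=1$. The curvature $R$ of $D$ satisfies
$$
\operatorname{Ric}(v,v)=g(R(u,v)v,u)+g(R(v^*,v)v,v).
$$
Each $R(Y,Z)$ is a skew endomorphism plus a scalar. So the second term vanishes, and the first equals $-g(v,R(u,v)u)$. This also vanishes, because $u$ and $v$, and hence $R(u,v)u$, are tangent to a totally geodesic surface with tangent plane $v^\perp$. The symmetrised Ricci tensor thus vanishes on the null cone, so it is proportional to $g$. ∎

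## 4. The Zoll property: proof of (b)

Let $q\neq q'$. By Lemma 2, $\Sigma_q$ and $\Sigma_{q'}$ meet transversally. So $\Gamma_{q,q'}=\Sigma_q\cap\Sigma_{q'}$ is an embedded 1-manifold, and its components are geodesics by Lemma 3.

By (8) and the equality case of Cauchy–Schwarz,
$$
\text{the only zeros of }f_q\text{ on }\partial\overline W\text{ are }(q,0)\text{ and }(-q,1). \tag{10}
$$
Hence $f_q$ and $f_{q'}$ have no common zero on $\partial\overline W$. So $\Gamma_{q,q'}$ is compact, and its components are embedded circles.

A spacelike tangent line lies in exactly two null planes. By Lemma 2 it is therefore tangent to some $\Gamma_{q,q'}$, and the pair $\{q,q'\}$ depends continuously on the line. Thus every maximal spacelike geodesic is a simple closed curve.

Finally, consider the projection
$$
\{(w,q,q'): q\ne q',\ w\in\Gamma_{q,q'}\}\longrightarrow\{(q,q'):q\neq q'\}.
$$
It is a submersion by transversality, and it is proper by (10). By Ehresmann's theorem it is locally trivial. So the geodesics near a given spacelike geodesic are $C^1$-small deformations of that embedded circle, and they go around it exactly once. ∎

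## 5. Minitwistor lines: proof of (a)

From now on $(b_1,b_2,b_3)=(1,1,1-\kappa)$ and $p=(\sqrt{1-z^2}\cos\theta,\sqrt{1-z^2}\sin\theta,z)$. Then $\dot\gamma=-\kappa\,dz^2/(1-\kappa z^2)$, and
$$
\gamma=(1-z^2)\,d\theta^2+\frac{\Delta\,dz^2}{(1-z^2)(1-\kappa z^2)},\qquad
\operatorname{tr}_\gamma\dot\gamma=\frac{\dot\Delta}{\Delta},\qquad
L=\frac{\Delta}{t(1-t)(1-\kappa t)} .
$$
Substituting these in (5) gives (1).

**Lemma 5.** *For $(p,t)\in\overline W$, the section $S\cap H(p,t)$ is a minitwistor line if and only if $(p,t)\in W_0$.*

*Proof.* If $t\in\{0,1\}$, then $Q_t$ has rank 4, and its restriction to $H(p,t)$ has rank 2. So the section splits into two conics. If $0<t<1$ and $p$ is a pole, then $\dot\gamma=0$ at $p$. By (7), the section then contains the two lines $a=\gamma(\xi,\xi)=0$.

Now let $(p,t)\in W_0$. The zeros of $\dot\gamma$ in $T_p\mathbb S^2\otimes\mathbb C$ are the multiples of $\partial_\theta$, which is not $\gamma$-null. So $[P]$ is the only solution of (7) with $a=0$.

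In the chart $a=1$, equations (7) present the section as a graph over the smooth conic $\gamma(\xi,\xi)=L$. Hence the section is irreducible and rational. It is smooth in this chart, and therefore $S$ is smooth at these points.

Near $[P]$, which is a smooth point of $S$, put $c=1$. The second equation gives $a=O(|\xi|^2)$, and the first becomes $\gamma(\xi,\xi)+O(|\xi|^4)=0$. This is an ordinary node. ∎

Thus the connected set $W_0$ equals $\mathcal M\cap H(\overline W)$, so it is closed in $\mathcal M$.

To see that it is open, let $H_j\in\mathcal M$ converge to $H(p,t)\in W_0$. The node of $S\cap H_j$ is unique, hence real, and $H_j$ is tangent to $S$ there. Any limit of these nodes is a point where $H(p,t)$ is tangent to $S$, so it is $[P(p)]$. For large $j$ the node is therefore $[P(p_j)]$, with $p_j\to p$. Then $H_j$ lies in the pencil spanned by $Q_0(P(p_j),\cdot)$ and $Q_1(P(p_j),\cdot)$. It follows that $H_j=H(p_j,t_j)$ with $t_j\to t$, so $H_j\in W_0$ for large $j$.

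Hence $W_0$ is a component of $\mathcal M$. By (T), the $\Sigma_q$ are totally geodesic null surfaces for its twistor Einstein–Weyl structure. Its conformal class is then $[g]$ by Lemma 2, and its connection is $D$ by Lemma 3. Since (1) is analytic, Lorentzian and Einstein–Weyl on all of $W$, part (a) follows. ∎

## 6. Automorphisms and moduli: proof of (c) and (d)

Differentiating (1) gives
$$
F=d\omega=\frac{3\kappa(1-\kappa)\,z}{\Delta^2}\,dz\wedge dt. \tag{11}
$$
This vanishes exactly on the two axes and on the cylinder $E=\{z=0\}$. So no open subset of $W$ is isomorphic to an open subset of de Sitter space.

The group $G=O(2)\times\mathbb Z/2$, acting by $\theta\mapsto\pm\theta+\theta_0$ and $z\mapsto\pm z$, preserves (1). Let $\Phi$ be an isomorphism from the structure with parameter $\kappa$ to the one with parameter $\tilde\kappa\in(0,1)$. We show that $\tilde\kappa=\kappa$ and $\Phi\in G$. Tildes refer to the target.

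*Step 1.* Since $\Phi^*\tilde F=F$, the map $\Phi$ preserves $E$ and the union of the axes, and hence $W_0$. On $W_0\setminus E$ the kernel of $F$ is spanned by $\partial_\theta$. By continuity, $\Phi$ preserves this line field on all of $W_0$. Being conformal, it also preserves the orthogonal plane field $\ker d\theta$. Therefore
$$
\Phi(\theta,z,t)=\bigl(\Theta(\theta),\Psi(z,t)\bigr)\quad\text{on }W_0 .
$$

*Step 2.* On $W_0$ use the representative
$$
\hat g=\frac{g}{1-z^2}=d\theta^2+h,\qquad \hat\omega=\omega+\tfrac12\,d\log(1-z^2),
$$
where $h$ is a metric in the variables $(z,t)$ alone. Conformality of $\Phi$ says that $\Psi^*\tilde h=\Theta'(\theta)^2h$. So $\Theta'$ is constant, and it equals $\pm1$ because $\Theta$ is a diffeomorphism of the circle. Thus $\Phi$ is an isometry between the metrics $\hat g$, and consequently it also matches the forms $\hat\omega$.

*Step 3.* Put $t=\sin^2(\tau/2)$ with $0<\tau<\pi$. The restrictions to $E$ are
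$$
\hat g|_E=d\theta^2-d\tau^2,\qquad \hat\omega|_E=\frac12\,d\log\frac{1-\kappa t}{t(1-t)} .
$$
By the first formula, $\tilde t=t\circ\Phi|_E$ equals $t$ or $1-t$. In both cases $\tilde t(1-\tilde t)=t(1-t)$. The second formula then gives
$$
1-\tilde\kappa\,\tilde t=\lambda\,(1-\kappa t)
$$
for a constant $\lambda>0$. The right side decreases with $t$, which rules out $\tilde t=1-t$. So $\tilde t=t$, $\lambda=1$ and $\tilde\kappa=\kappa$.

*Step 4.* After composing with an element of $G$, we may assume that $\Phi$ fixes $E$ pointwise and preserves each side of $E$. Then $\Phi$ is an isometry of the connected manifold $(W_0,\hat g)$ that fixes a point and has identity differential there. So it is the identity on $W_0$, and hence on $W$.

This proves (c) and the first half of (d).

Finally, (1) is jointly analytic in $\kappa\in[0,1)$ and the point of $W$. As $\kappa\to0$ it therefore converges, with all derivatives on compact sets, to
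$$
g=g_{\mathbb S^2}-d\tau^2,\qquad \omega=-d\log\sin\tau .
$$
The connection of this pair is the Levi-Civita connection of the de Sitter metric $(g_{\mathbb S^2}-d\tau^2)/\sin^2\tau$. This completes the proof of Theorem 1. ∎

## 7. Two consequences

LeBrun and Mason [LM09] call an Einstein–Weyl space *conformally compact* if it is the interior of a compact manifold with boundary and the following conditions hold.

- Some metric $g$ in the conformal class extends smoothly and nondegenerately to the boundary, and induces a nondegenerate metric on it.
- If $Dg=\alpha\otimes g$ and $\varrho$ is a boundary defining function, then $\alpha-2\,d\varrho/\varrho$ is smooth up to the boundary, and $d\alpha$ vanishes on the boundary.

They classify the space-time oriented, globally hyperbolic, conformally compact examples by the *scattering map*. This map sends the past endpoint of a null geodesic to its future endpoint.

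**Corollary 6.** *$W$ is space-time orientable, globally hyperbolic and conformally compact. Its scattering map is the diffeomorphism $q\mapsto-B^{1/2}q/|q|_B$ of the round sphere.*

*Proof.* Use $t=\sin^2(\tau/2)$ on $\mathbb S^2\times[0,\pi]$, and let $\varrho=\sin\tau$. By (4), the function $\ell=t(1-t)L$ is positive and analytic on $\overline W$. Formula (5) becomes
$$
g=\gamma_t-\ell\,d\tau^2,\qquad
\alpha=-2\omega=2\,\frac{d\varrho}{\varrho}+\frac{d\ell}{\ell}-\Bigl(\frac{2\dot\ell}{\ell}+\operatorname{tr}_\gamma\dot\gamma\Bigr)dt .
$$
Since $dt=\frac12\sin\tau\,d\tau$ vanishes on the boundary, so does $d\alpha$. This proves conformal compactness.

The field $\partial_\tau$ and the orientation of $\mathbb S^2$ give a space-time orientation. Along causal curves $|dp/d\tau|$ is bounded, so every slice $\tau=\text{const}$ is a Cauchy surface.

Each null geodesic lies in some $\Sigma_q$, so by (10) it runs from $(q,0)$ to $(-q,1)$. The past boundary carries the round metric $\gamma_0$. The future boundary carries $\gamma_1$, and $p\mapsto B^{1/2}p/|p|_B$ maps it conformally onto the round sphere. ∎

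For the second consequence, let $C$ be a minitwistor line in $W_0$. Separating the two branches of a thin neighbourhood of $C$ at the node gives a non-compact smooth complex surface $U$. It contains the normalisation $\tilde C$ of $C$, with normal bundle $\mathcal O(2)$. The complex Einstein–Weyl structure near $C$ is, by definition, Hitchin's structure on the deformations of $\tilde C$ in $U$ [HN11, §2.3].

**Corollary 7** (cf. [HN22, Theorem 1.3]). *$U$ is not an open subset of any compact complex surface.*

*Proof.* Suppose it is an open subset of a compact surface $Z$, which we may take to be smooth. A compact surface containing a smooth rational curve of positive self-intersection is rational [BHPV, V.4.3], so $H^1(\mathcal O_Z)=0$. The sequence
$$
0\to\mathcal O_Z\to\mathcal O_Z(\tilde C)\to\mathcal O_{\tilde C}(2)\to0
$$
then shows that $|\tilde C|$ maps a neighbourhood of $\tilde C$ isomorphically onto a neighbourhood of a smooth plane section of a quadric in $\mathbb{CP}^3$. A smooth quadric and a quadric cone give Einstein–Weyl spaces of constant curvature [Hi82], for which $F=0$. This contradicts (11). ∎
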